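\documentclass[envcountsame,11pt,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lhom}[1]{\textsc{L-Hom}$(#1)$}
\newcommand{\dlhom}[1]{\textsc{DL-Hom}$(#1)$}
\newcommand{\problem}[1]{\begin{center}\noindent\framebox{\begin{minipage}{5in}#1\end{minipage}}\end{center}}

\begin{document}

\title{List H-Coloring by Removing Few Vertices:\\ Large Targets, Directed Targets,\\ and an Elementary Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The problem \dlhom{H} asks whether $k$ vertices can be removed from a graph with lists so that the rest has a list homomorphism to $H$. Chitnis, Egri, and Marx conjectured that it is fixed-parameter tractable for every graph $H$ whose list homomorphism problem is in P. Kim, Kratsch, Pilipczuk, and Wahlstr\"om proved this using flow-augmentation. We determine what happens when $H$ is part of the input and $k$ is the only parameter. For a hereditary class of tractable targets, the problem is FPT if sets of vertices with pairwise incomparable neighborhoods have bounded size, and it is W[1]-hard otherwise. The positive side comes from a new, short, deterministic algorithm that uses no flow-augmentation. It solves $\ell$-Chain-SAT in time $(k\ell)^{O(k\ell)}N^{1+\varepsilon}$ on inputs of size $N$. We also show that the conjecture fails for directed targets: there is an orientation $H$ of the $6$-cycle for which list homomorphism is in logspace, but \dlhom{H} is W[2]-hard. These results answer the second and third open problems of Chitnis, Egri, and Marx.
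\end{abstract}

\section{Introduction}

Let $G$ and $H$ be graphs, and let every vertex $v$ of $G$ come with a list $L(v)\subseteq V(H)$. A \emph{list homomorphism} sends each vertex of $G$ into its list and each edge of $G$ to an edge of $H$. Deciding whether one exists is the problem \lhom{H}. For loopless $H$, Feder, Hell, and Huang~\cite{FHH99} proved that \lhom{H} is in P if $H$ is bipartite and its complement is a circular arc graph, and that it is NP-complete in all other cases. We call the graphs of the first kind \emph{tractable}.

Chitnis, Egri, and Marx~\cite{CEM} introduced the deletion version \dlhom{H}, in which up to $k$ vertices of $G$ may be removed first. Its special cases include \textsc{Vertex Cover}, \textsc{Odd Cycle Transversal}, and \textsc{Vertex Multiway Cut} with a fixed number of terminals. They conjectured that \dlhom{H} is fixed-parameter tractable (FPT) for every tractable $H$. They also showed that this is equivalent to the fixed-parameter tractability of $\ell$-\textsc{Chain-SAT}, where one removes $k$ clauses from a formula made of unary clauses and chains $y_1\to\dots\to y_r$ with $r\le\ell$.

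Kim, Kratsch, Pilipczuk, and Wahlstr\"om~\cite{KKPW1} proved that $\ell$-\textsc{Chain-SAT} is FPT in $k+\ell$, which confirmed the conjecture. Their tool, directed flow-augmentation, later gave a dichotomy for all Boolean MinCSPs~\cite{KKPW3}. In~\cite{KKPW1} it turns a minimal cut of $\kappa$ arcs into a minimum cut with probability $2^{-O(\kappa^4\log\kappa)}$. For $\ell$-\textsc{Chain-SAT}, the cut may have on the order of $k\ell$ arcs.

Two further questions of~\cite{CEM} ask how far this tractability extends. The first concerns large targets: is \dlhom{H} FPT in $k$ alone when $H$ is a matching of unbounded size? This problem contains \textsc{Vertex Multiway Cut} with any number of terminals. The second concerns directed targets: is \dlhom{H} FPT for every digraph $H$ such that \lhom{H} is in logspace? These digraphs were characterized by Egri, Hell, Larose, and Rafiey~\cite{EHLR}.

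\textbf{Our Results:} Call a set of vertices of $H$ \emph{incomparable} if their neighborhoods are pairwise incomparable under inclusion, and let $i(H)$ be the largest size of such a set. This invariant is known from work on list homomorphisms of graphs of bounded treewidth~\cite{EMR,EFMR}. Our first result is an algorithm whose exponential part depends only on $k$ and $i(H)$.

\begin{theorem}\label{thm:alg}
For every fixed $\varepsilon>0$ there are deterministic algorithms that solve
\begin{enumerate}
\item $\ell$-\textsc{Chain-SAT} on formulas of size $N$ in time $(k\ell)^{O(k\ell)}\cdot N^{1+\varepsilon}$, and
\item \dlhom{H}, where the tractable graph $H$ is part of the input and $\ell=i(H)$, in time $(k\ell)^{O(k\ell)}\cdot|G|^{1+\varepsilon}\cdot|H|^{O(1)}$.
\end{enumerate}
\end{theorem}

Fixed-parameter tractability of $\ell$-\textsc{Chain-SAT} is due to~\cite{KKPW1}. The new parts of Theorem~\ref{thm:alg} are the running time, the dependence on $i(H)$ in place of $|H|$, and the method.

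For a class $\cH$ of graphs, let \dlhom{\cH} be the problem in which the target $H\in\cH$ is given in the input. A class is \emph{hereditary} if it is closed under taking induced subgraphs. Our second result classifies all hereditary classes, and shows that the dependence on $i(H)$ cannot be removed for any of them.

\begin{theorem}\label{thm:class}
Let $\cH$ be a hereditary class of graphs, and parameterize \dlhom{\cH} by $k$.
\begin{enumerate}
\item If some member of $\cH$ is not tractable, then the problem is NP-hard for $k=0$.
\item If all members are tractable and $i(H)$ is bounded on $\cH$, then the problem is FPT.
\item If all members are tractable and $i(H)$ is unbounded on $\cH$, then the problem is W[1]-hard. It can be solved in time $N^{k+O(1)}$, but not in time $f(k)\cdot N^{o(k/\log k)}$ unless the Exponential Time Hypothesis (ETH) fails.
\end{enumerate}
\end{theorem}

The induced subgraphs of matchings fall into the third case, so the first question has a negative answer unless $\mathrm{FPT}=\mathrm{W}[1]$. The second question also has a negative answer under this assumption.

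\begin{theorem}\label{thm:digraph}
There is an orientation $H$ of the cycle on six vertices such that \lhom{H} is in logspace and \dlhom{H} is W[2]-hard parameterized by $k$.
\end{theorem}

We do not obtain a classification of all directed targets. That problem remains open.

\textbf{Our Techniques:} We reduce both problems of Theorem~\ref{thm:alg} to a directed cut problem in which deleting a vertex removes a chain of arcs. The encoding of a color by thresholds comes from~\cite{CEM}. There it is preceded by treewidth reduction and shadow removal, which fix a side of $H$ for each list. We observe that these steps are unnecessary: once $G$ is bipartite, both sides fit into one chain.

Flow-augmentation places each arc of the unknown cut on a path that lies on the source side before that arc and on the sink side after it. We ask for only the second of these two properties, and we call a sequence of arcs with this property a \emph{track}. Tracks are enough to guide a greedy search from the source. If this search reaches the sink, then it has crossed the unknown cut at an arc that the tracks do not account for. The main lemma extracts a track for such an arc from the search tree, using only polynomially many guesses in $k\ell$ and $\log N$. Its last step is the usual hashing argument behind color coding~\cite{AYZ}.

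The lower bound of Theorem~\ref{thm:class} combines a Ramsey argument with a reduction that encodes choices by cut positions on paths. Reductions of this kind were used for paired cuts~\cite{MR09,KKPW3} and for \textsc{Unique Label Cover} over large alphabets~\cite{CCHPP}. The reduction for Theorem~\ref{thm:digraph} follows the standard hardness proof for labeled cuts~\cite{FGK}.

\section{Preliminaries}

Graphs are finite and have no loops. Targets are undirected, except in Section~\ref{sec:digraph}. We write $|G|$ for the number of vertices plus the number of edges of $G$. Logarithms are binary. In running times, $k\ell$ is read as $\max\{2,k\ell\}$.

\problem{\textbf{\dlhom{H}}\\
\emph{Input}: A graph $G$, lists $L(v)\subseteq V(H)$ for $v\in V(G)$, and an integer $k$.\\
\emph{Question}: Is there a set $Z$ of at most $k$ vertices such that $G\setminus Z$ has a list homomorphism to $H$?}

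A tractable graph can be represented on a circle with two poles. Each vertex is an arc containing exactly one pole, and two vertices are adjacent precisely when their arcs are disjoint. Such a representation can be found in polynomial time~\cite{Spinrad,FHH03,STU}. Recording the two endpoints of each arc by their normalized distances from one pole gives the form that we use.

\begin{proposition}\label{prop:rep}
Given a tractable graph $H$, one can compute in polynomial time a bipartition $(T,B)$ of $H$ and maps $\lambda,\rho\colon V(H)\to(0,1)$ such that $a\in T$ and $b\in B$ are adjacent if and only if $\lambda(a)<\lambda(b)$ and $\rho(a)<\rho(b)$.
\end{proposition}

If $a,a'$ lie in the same class, $\lambda(a)\le\lambda(a')$, and $\rho(a)\le\rho(a')$, then their neighborhoods are comparable. Hence:
\begin{equation}\label{eq:sort}
\text{an incomparable subset of $T$ or of $B$ can be ordered so that $\lambda$ increases and $\rho$ decreases,}
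\end{equation}
both strictly.

\section{The Algorithm}

We first reduce the two problems of Theorem~\ref{thm:alg} to a common one, and then solve that problem.

\subsection{Threshold systems}

\begin{definition}
A \emph{threshold system} of height $\ell$ consists of a set $V$ of vertices, a set $U\subseteq V$ of undeletable vertices, integers $0\le\ell_v\le\ell$ for $v\in V$, and a set of \emph{rules}
\[(u,a)\Rightarrow(v,b),\qquad u\ne v,\quad 0\le a\le\ell_u,\quad 0\le b\le\ell_v.\]
A set $Z\subseteq V\setminus U$ is \emph{feasible} if there are values $x(v)\in\{0,\dots,\ell_v-1\}$ for $v\notin Z$ such that, for every rule with $u,v\notin Z$, if $x(u)\ge a$ then $x(v)\ge b$.
\end{definition}

\problem{\textbf{\textsc{Threshold Deletion}}\\
\emph{Input}: A threshold system of height $\ell$ and an integer $k$.\\
\emph{Question}: Is there a feasible set of size at most $k$?}

\begin{lemma}\label{lem:chain}
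$\ell$-\textsc{Chain-SAT} reduces in linear time to \textsc{Threshold Deletion} with height $\ell+1$ and the same $k$.
\end{lemma}
\begin{proof}
Each variable $y$ becomes an undeletable vertex with $\ell_y=2$, and each clause becomes a deletable vertex $c$.

For a chain $y_1\to\dots\to y_r$, set $\ell_c=r+1$ and add the rules
\[(y_j,1)\Rightarrow(c,r+1-j)\quad\text{and}\quad(c,r+1-j)\Rightarrow(y_j,1)\qquad(1\le j\le r).\]
They say that the true variables of the chain are exactly its last $x(c)$ variables. Such a value $x(c)$ exists if and only if the chain is satisfied.

For a unary clause, set $\ell_c=1$. Add $(c,0)\Rightarrow(y,1)$ if the clause is $y$, and $(y,1)\Rightarrow(c,1)$ if it is $\neg y$. Deleting $c$ now has the same effect as removing its clause. \qed
\end{proof}

\begin{lemma}\label{lem:bip}
Let $H$ be tractable, let $G$ be bipartite, and suppose that every list is incomparable. One can construct in time $|G|\cdot|H|^{O(1)}$ a threshold system on $V(G)$ of height $i(H)$ in which $Z$ is feasible if and only if $G\setminus Z$ has a list homomorphism to $H$.
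\end{lemma}
\begin{proof}
Let $(X,Y)$ be a bipartition of $G$, and take $T,B,\lambda,\rho$ from Proposition~\ref{prop:rep}. For a vertex of $X$, call $T$ its first class and $B$ its second class. For a vertex of $Y$, exchange these roles. For $a\in L(v)$, put
\[
(\varphi_v(a),\psi_v(a))=
\begin{cases}
(\lambda(a),\,-\rho(a)) & \text{if $a$ is in the first class of $v$,}\\
(2-\rho(a),\,2+\lambda(a)) & \text{if $a$ is in the second class of $v$.}
\end{cases}
\]
For $u\in X$, $v\in Y$, $a\in L(u)$, and $b\in L(v)$, we claim that
\begin{equation}\label{eq:adj}
ab\in E(H)\iff \varphi_u(a)<\varphi_v(b)\ \text{ and }\ \psi_v(b)<\psi_u(a).
\end{equation}
If both colors are in their first classes, or both are in their second classes, this is Proposition~\ref{prop:rep}. Otherwise $a$ and $b$ lie on the same side of $H$, so they are not adjacent. In that case the first inequality fails if $a$ is in its second class, and the second inequality fails if $b$ is in its second class.

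Set $\ell_v=|L(v)|$. Number the elements of $L(v)$ as $v[0],\dots,v[\ell_v-1]$, with the first class before the second and each class sorted by $\lambda$. By~\eqref{eq:sort}, both $\varphi_v$ and $\psi_v$ increase along this numbering.

Let $uv$ be an edge with $u\in X$ and $v\in Y$. For each $i<\ell_u$, add the rule $(u,i)\Rightarrow(v,j)$, where $j$ is the least index with $\varphi_v(v[j])>\varphi_u(u[i])$, or $j=\ell_v$ if there is none. By monotonicity, these rules hold exactly when the colors $u[x(u)]$ and $v[x(v)]$ satisfy the first inequality of~\eqref{eq:adj}. Express the second inequality in the same way, using $\psi$ and rules from $v$ to $u$. All vertices are deletable. \qed
\end{proof}

We view a threshold system as a digraph $D$. Its nodes are $s$, $t$, and $v^-_a,v^+_a$ for $v\in V$ and $0\le a\le\ell_v$. Its arcs are
\[
s\to v_0^-,\qquad v_a^-\to v_{a-1}^-\ \ (a\ge1),\qquad v_a^-\to v_a^+,\qquad v^+_{\ell_v}\to t,
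\]
together with $u_a^+\to v_b^-$ for each rule $(u,a)\Rightarrow(v,b)$. For $v\notin U$, the arc $v_a^-\to v_a^+$ is the \emph{gate of $v$ at level $a$}. Let $D_Z$ be $D$ without the gates of the vertices in $Z$.

\begin{lemma}\label{lem:cut}
A set $Z\subseteq V\setminus U$ is feasible if and only if $t$ is not reachable from $s$ in $D_Z$.
\end{lemma}
\begin{proof}
Suppose that $x$ witnesses feasibility. Consider the set consisting of $s$, all nodes $z_a^-$ with $z\in Z$, and all nodes $v_a^-,v_a^+$ with $v\notin Z$ and $a\le x(v)$. It does not contain $t$, and no arc of $D_Z$ leaves it.

Conversely, suppose that $t$ is not reachable. For $v\notin Z$, let $x(v)$ be the largest $a$ such that $v_a^-$ is reachable. Then $0\le x(v)<\ell_v$. If $(u,a)\Rightarrow(v,b)$ is a rule with $u,v\notin Z$ and $x(u)\ge a$, then $u_a^-$, $u_a^+$, and $v_b^-$ are reachable. Hence $x(v)\ge b$. \qed
\end{proof}

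In the rest of this section, let $N=|D|$ and $K=k(\ell+1)$. By Lemma~\ref{lem:cut}, we may assume $k\ge1$. For the analysis, suppose that a feasible set $Z$ with $|Z|\le k$ exists, and fix one. A node is \emph{true} if it is reachable from $s$ in $D_Z$, and \emph{false} otherwise. An arc is \emph{crossing} if its tail is true and its head is false. Every crossing arc is a gate of a vertex of $Z$, so there are at most $K$ of them. The algorithm does not know which nodes are true.

\subsection{Searching with tracks}

\begin{definition}
A \emph{track} is a sequence of distinct gates. It is \emph{correct}, with \emph{goal} $e$, if $e$ is a crossing arc in the sequence and every gate after $e$ has a false tail. A family of tracks is \emph{correct} if all its tracks are correct and their goals are gates of distinct vertices.
\end{definition}

The goal of a correct track is unique, since it is the last gate with a true tail. The \emph{weight} of a correct family is the sum of $\ell+1-a$ over its goals, where $a$ is the level of the goal. A correct family has at most $k$ tracks and weight at most $K$.

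Given a set $R$ of nodes, the \emph{pointer} of a track is its last gate whose tail is in $R$, if there is one. The gate of $v$ at level $a$ is \emph{blocked} if the pointer of some track is a gate of $v$ at a level $a'\le a$.

For any family $\cT$ of at most $k$ tracks, the procedure $\textsc{Search}(\cT)$ starts with $R=\{s\}$ and repeats the following while $t\notin R$.
\begin{enumerate}
\item If an arc that is not a gate leaves $R$, choose one.
\item Otherwise, if an unblocked gate leaves $R$, choose one.
\item If no arc was chosen, stop. Otherwise add the head of the chosen arc to $R$.
\end{enumerate}
The chosen arcs form a tree rooted at $s$, the \emph{search tree}. As $R$ grows, pointers can only move forward.

\begin{lemma}\label{lem:stop}
If $\textsc{Search}(\cT)$ stops without reaching $t$, then the vertices whose gates are the final pointers form a feasible set of size at most $k$.
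\end{lemma}
\begin{proof}
Every arc leaving the final set $R$ is a blocked gate, and hence a gate of one of these vertices. Apply Lemma~\ref{lem:cut}. \qed
\end{proof}

Now suppose that the search reaches $t$. The \emph{history} of a track is the sequence of nodes whose addition to $R$ created or moved its pointer, in the order in which they were added. We also regard the one-element sequence $(t)$ as a history.

\begin{lemma}\label{lem:progress}
Suppose that $\cT$ is correct and $\textsc{Search}(\cT)$ reaches $t$. Then there are a history $(y_1,\dots,y_q)$ and an index $\tau\le q$ with the following properties.
\begin{enumerate}
\item The nodes $y_\tau,\dots,y_q$ are false.
\item Let the last crossing arc on the tree path from $s$ to $y_\tau$ be the gate of $z$ at level $a$. Then no goal of $\cT$ is a gate of $z$ at a level $a'\le a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a node in the history of a track \emph{overshoots} if it put the pointer on a gate after the goal. Say also that $t$ overshoots. Overshooting nodes are false, and they form a suffix of each history. Let $y_\tau$ be the overshooting node that was added first, over all histories, and take a history in which it overshoots. This gives~(1).

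Since $s$ is true and $y_\tau$ is false, the tree path to $y_\tau$ has a last crossing arc $e$. Let it be the gate of $z$ at level $a$, and suppose that some track has as its goal the gate of $z$ at a level $a'\le a$. Consider the moment when $e$ was chosen. Only gates left $R$ at that moment, and $z_a^-\in R$, so $z^-_{a'}\in R$. Thus the pointer of the track was at its goal or after it. No overshooting node had been added yet, so the pointer was at the goal. But then $e$ was blocked, a contradiction. \qed
\end{proof}

\subsection{Finding a new track}

The next lemma produces a correct track for the crossing arc of Lemma~\ref{lem:progress}.

\begin{lemma}\label{lem:track}
Given a search tree and distinct nodes $y_1,\dots,y_q$ in it, one can compute in time $(K\log N)^{O(1)}\cdot N$ a list of $(K\log N)^{O(1)}$ tracks with the following property. If $y_\tau,\dots,y_q$ are false and $e$ is the last crossing arc on the tree path to $y_\tau$, then some track in the list is correct with goal $e$.
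\end{lemma}
\begin{proof}
Attach a new leaf $\hat y_r$ to each $y_r$, and call it true if and only if $y_r$ is true. The new arcs are not crossing. The extended tree has at most $n=2N$ arcs.

\textbf{Paths and labels.} Let $Q_r$ consist of the arcs that lie on the tree path to $\hat y_r$ but on no tree path to $\hat y_{r'}$ with $r'>r$. Then $Q_r$ is a nonempty path ending at $\hat y_r$, and the paths $Q_1,\dots,Q_q$ are arc-disjoint. Number the arcs of each path from $1$, starting at the end nearer to $s$. The head of the $j$-th arc is said to be at \emph{position $j$} of that path. A node has a position on at most one path.

Put the \emph{label} $r$ on the first node and on the last node of $Q_r$. A node may receive several labels.

\textbf{Blocks.} Fix an integer $h$ with $0\le h\le\log n$. For each $r$, and each $c\ge1$ such that $Q_r$ has at least $c2^h$ arcs, form the \emph{block} consisting of the arcs of $Q_r$ numbered
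\[(c-1)2^h+1,\ \dots,\ c2^h.\]
The \emph{range} of this block is the set of nodes of $Q_r$ at the positions $c2^h,\dots,(c+1)2^h-1$, as far as these exist. Distinct blocks have no arc in common, and their ranges are disjoint.

The \emph{rank} of a block is the largest label in its range. Discard the blocks whose range has no label, and list the others as $B_1,\dots,B_M$ in nondecreasing order of rank.

\textbf{The list of tracks.} For each $h$, each of the first $3K\lceil\log n\rceil+1$ primes $p$, and each residue modulo $p$, output one track. It is obtained by concatenating, in order, the blocks whose index has this residue, and keeping only the gates. The bounds on the size of the list and on the time are immediate.

\textbf{The block of $e$.} Let $e$ be the $j$-th arc of $Q_\sigma$. Follow the tree path from $e$ to $\hat y_\tau$, and let $j'\ge j$ be the position of its last node on $Q_\sigma$. Since $e$ is the last crossing arc on a path to a false node, the nodes at positions $j,\dots,j'$ are false.

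The node at position $j'$ has a label at least $\tau$. Indeed, either it is $\hat y_\tau$, or the path continues with the first arc of some $Q_r$. That arc lies on the path to $\hat y_\tau$, so $r\ge\tau$.

Choose the largest $h$ such that the interval $[j,j']$ contains a multiple $\mu$ of $2^h$. Then $\mu/2^h$ is odd, so $\mu-2^h$ and $\mu+2^h$ are multiples of $2^{h+1}$. Consequently,
\[\mu-2^h<j\le\mu\le j'<\mu+2^h.\]
For this $h$, let $B^*$ be the block of $Q_\sigma$ whose last arc has number $\mu$. It contains $e$, and all its arcs after $e$ have false tails. Its range contains position $j'$, so its rank is at least $\tau$.

\textbf{The later blocks.} Call a block \emph{spoiled} if its rank is at least $\tau$ and one of its arcs has a true tail. We show that at most $3K$ blocks are spoiled.

Let $B$ be a spoiled block of rank $r$. Start at a true tail in $B$ and follow the path containing $B$ to a node of its range with label $r$. If this node is not $\hat y_r$, then it is the first node of $Q_r$, and we continue along $Q_r$ to $\hat y_r$. As $r\ge\tau$, this walk ends at a false node. It therefore contains a crossing arc $f$, and one of the following holds:
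\begin{itemize}
\item $f$ belongs to $B$;
\item the head of $f$ is in the range of $B$;
\item $f$ belongs to a path $Q_r$ whose first node is in the range of $B$.
\end{itemize}
For a fixed $f$, each of these conditions holds for at most one block $B$. There are at most $K$ crossing arcs, which gives the bound.

Consider the differences between the index of $B^*$ and the indices of the other spoiled blocks. There are at most $3K$ of them. Each is nonzero and has absolute value less than $n$, so it has at most $\log n$ prime divisors. Hence one of our primes divides none of them.

Take the track for this prime and for the residue of the index of $B^*$. It contains $e$, which is a gate because it is crossing. Every block after $B^*$ in this track has rank at least $\tau$ and is not spoiled, so all its tails are false. The track is correct with goal $e$. \qed
\end{proof}

\subsection{The branching algorithm}

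\begin{lemma}\label{lem:solve}
\textsc{Threshold Deletion} can be solved in time $(K\log N)^{O(K)}\cdot N$.
\end{lemma}
\begin{proof}
We use a recursion of depth at most $K$, starting at depth $0$ with $\cT=\emptyset$. Each call runs $\textsc{Search}(\cT)$. If $t$ is not reached, it returns the set of Lemma~\ref{lem:stop}.

If $t$ is reached and the depth is less than $K$, the call applies Lemma~\ref{lem:track} to each nonempty history. For every track $S$ obtained, it recurses on each family formed by replacing one track of $\cT$ by $S$. If $|\cT|<k$, it also recurses on $\cT\cup\{S\}$. If no call returns a set, the algorithm rejects.

\textbf{Correctness.} Every returned set is feasible and has size at most $k$. Suppose that $Z$ exists, and consider a call in which $\cT$ is correct and $t$ is reached. By Lemmas~\ref{lem:progress} and~\ref{lem:track}, some track $S$ is correct, its goal is the gate of a vertex $z\in Z$ at some level $a$, and no goal of $\cT$ is a gate of $z$ at a level at most $a$.

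If no goal of $\cT$ is a gate of $z$, then $|\cT|<k$ and $\cT\cup\{S\}$ is correct. Otherwise exactly one track has a goal at $z$, at a level greater than $a$, and replacing it by $S$ gives a correct family. In both cases the weight increases.

The empty family is correct, and weights never exceed $K$. So within depth $K$ some call has a correct family for which $t$ is not reached, and this call returns a set.

\textbf{Running time.} Each node is the tail of at most one gate, so adding a node requires $O(k)$ pointer updates. When a pointer moves, only the at most $\ell+1$ gates of one vertex can become unblocked. Thus a search takes time $K^{O(1)}N$. Each call has $(K\log N)^{O(1)}$ children, and the bound follows. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:alg}]
For all $m\ge1$ and $\varepsilon>0$ we have $\log N\le(2m/\varepsilon)N^{\varepsilon/m}$, and hence $(\log N)^m\le(2m/\varepsilon)^mN^{\varepsilon}$. The time in Lemma~\ref{lem:solve} is therefore $K^{O(K)}N^{1+\varepsilon}$ for fixed $\varepsilon$. Together with Lemma~\ref{lem:chain}, this proves~(1).

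For~(2), note that if a list contains distinct colors $a,a'$ and every neighbor of $a$ is a neighbor of $a'$, then $a$ can be dropped from that list. After doing this exhaustively, all lists are incomparable and have size at most $\ell$.

Since $H$ is bipartite, every solution is an odd cycle transversal of $G$. Compute an odd cycle transversal $W$ of size at most $k$ in time $2^{O(k)}|G|$~\cite{IOY}, and reject if there is none. For each vertex of $W$, guess whether it is deleted and, if it is not, guess its color. There are at most $(\ell+1)^k$ guesses. Discard those that violate an edge inside $W$.

For each remaining guess, decrease $k$ by the number of deleted vertices of $W$. Restrict the list of each vertex outside $W$ to the colors adjacent to all guessed colors of its neighbors in $W$. It remains to solve the instance on the bipartite graph $G\setminus W$, whose lists are still incomparable. Apply Lemmas~\ref{lem:bip} and~\ref{lem:solve}. \qed
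\end{proof}

\section{Targets Given in the Input}

In this section we prove Theorem~\ref{thm:class}. The lower bound passes through the following form of the question about matchings.

\problem{\textbf{\textsc{Common Label Deletion}}\\
\emph{Input}: A graph $F$, integers $n\ge2$ and $k$, and lists $\Lambda(v)\subseteq\{1,\dots,n\}$.\\
\emph{Parameter}: $k$\\
\emph{Question}: Can at most $k$ vertices be deleted so that, in each remaining component, some label belongs to all the lists?}

\subsection{Hardness with many labels}

In \textsc{Partitioned Subgraph Isomorphism} we are given a pattern graph $P$ with $m$ edges and a host graph with a vertex class $V_i$ for each $i\in V(P)$. The task is to choose $x_i\in V_i$ so that $x_ix_j$ is a host edge for each $ij\in E(P)$. This problem is W[1]-hard parameterized by $m$, since it contains \textsc{Multicolored Clique}. Under ETH it has no $f(P)\cdot N^{o(m/\log m)}$ algorithm~\cite{Marx10}.

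\begin{lemma}\label{lem:labels}
There is a polynomial-time reduction from \textsc{Partitioned Subgraph Isomorphism} to \textsc{Common Label Deletion} with $k=4m$.
\end{lemma}
\begin{proof}
We may assume that $P$ has no isolated vertices and that all classes have the same size $d$. For $e=ij\in E(P)$, let $E_e$ be the set of host edges between $V_i$ and $V_j$. The labels are the host vertices and the host edges.

For each $i\in V(P)$, create a clique $C_i$ of $k+1$ vertices with list $V_i$. For each $e\in E(P)$, create a clique $C_e$ of $k+1$ vertices with list $E_e$.

Fix a bijection $V_i\to\{1,\dots,d\}$ for each $i$. For every edge $e$, every end $i$ of $e$, and each of the two numberings $\nu$ of $V_i$ given by this bijection and its reverse, create a path $w_1,\dots,w_d$. Join $w_1$ to all of $C_i$ and $w_d$ to all of $C_e$. The list of $w_q$ consists of
\begin{itemize}
\item the vertices $x\in V_i$ with $\nu(x)>q$, and
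\item the edges of $E_e$ whose end $x'$ in $V_i$ satisfies $\nu(x')<q$.
\end{itemize}
There are exactly $k$ paths.

Given a solution $(x_i)$, delete $w_{\nu(x_i)}$ from each path. The component of $C_i$ then has the common label $x_i$, and the component of $C_{ij}$ has the common label $x_ix_j$. There are no other components.

Conversely, consider a solution of the new instance. Each clique keeps a vertex, and $V_i\cap E_e=\emptyset$, so every path loses a vertex. Hence every path loses exactly one vertex and the cliques lose none. Choose a common label in each component. Let $x$ be the label of $C_i$, and let $x'$ be the end in $V_i$ of the label of $C_e$.

Suppose that $w_p$ is deleted from a path between $C_i$ and $C_e$. If $p>1$, then the list of $w_{p-1}$ gives $\nu(x)\ge p$, and for $p=1$ this inequality is trivial. In the same way, $\nu(x')\le p$. So $\nu(x')\le\nu(x)$ for both numberings, which means that $x=x'$. The labels of the cliques $C_i$ therefore solve the original instance. \qed
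\end{proof}

\subsection{Unavoidable targets}

Let $M_n$ be the matching with $n$ edges. Let $J_n$ be the bipartite graph with classes
\[\{a_1,\dots,a_n\}\quad\text{and}\quad\{b_1,\dots,b_{n-1},c_2,\dots,c_n\},\]
in which $a_ib_j$ is an edge if $i\le j$, and $a_ic_j$ is an edge if $i\ge j$.

\begin{lemma}\label{lem:ramsey}
A hereditary class of tractable graphs on which $i(H)$ is unbounded contains every $M_n$ or every $J_n$.
\end{lemma}
\begin{proof}
The class has members with arbitrarily large incomparable sets inside one class of the bipartition. We may assume that this class is $T$, because replacing $\lambda,\rho$ by $1-\lambda,1-\rho$ exchanges the roles of $T$ and $B$. Order such a set $a_1,\dots,a_m$ as in~\eqref{eq:sort}.

For $1<j<m$, incomparability gives a neighbor $b_j$ of $a_j$ that is not adjacent to $a_{j+1}$. Since $\rho(a_{j+1})<\rho(a_j)<\rho(b_j)$, we must have $\lambda(b_j)\le\lambda(a_{j+1})$. So $b_j$ is adjacent to no $a_i$ with $i>j$. Symmetrically, $a_j$ has a neighbor $c_j$ that is adjacent to no $a_i$ with $i<j$.

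Color each pair $i<j$ of these indices by the answers to two questions: is $a_ib_j$ an edge, and is $a_jc_i$ an edge? If $m$ is large enough, Ramsey's theorem gives a set of $n$ indices on which the answers are constant. If one answer is no, then the corresponding vertices $a_j,b_j$ or $a_j,c_j$ induce $M_n$. If both answers are yes, we obtain an induced $J_n$. Its vertices $b_j$ and $c_j$ are distinct because their neighborhoods are.

One of the two outcomes occurs for infinitely many $n$. As $M_n$ and $J_n$ are induced subgraphs of $M_{n+1}$ and $J_{n+1}$, respectively, the lemma follows. \qed
\end{proof}

\begin{lemma}\label{lem:equality}
\textsc{Common Label Deletion} with $n$ labels reduces in polynomial time, with the same $k$, to \dlhom{M_n} and to \dlhom{J_n}.
\end{lemma}
\begin{proof}
In $M_n$, call the vertices of one side $a_1,\dots,a_n$, and let both $b_j$ and $c_j$ denote the neighbor of $a_j$. In either target, $b_j$ is adjacent to $a_j$ and to no later $a_i$, while $c_j$ is adjacent to $a_j$ and to no earlier $a_i$.

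Give each vertex $v$ of $F$ the list $\{a_j: j\in\Lambda(v)\}$. Remove every edge $uv$ of $F$. In its place, for each $1\le i<n$, add $k+1$ new vertices adjacent to $u$ and $v$, each with the list
\[\{b_1,\dots,b_i,c_{i+1},\dots,c_n\}.\]
Every $a_j$ has a neighbor in each of these lists. So a solution of the labeling instance extends to the new vertices, whether or not $u$ and $v$ are deleted.

Conversely, after $k$ deletions each group of $k+1$ new vertices keeps a member. Suppose that $u$ and $v$ remain, with colors $a_j$ and $a_{j'}$. A remaining vertex of the $i$-th group forces either $j,j'\le i$ or $j,j'>i$. This holds for every $i$, so $j=j'$. The deleted vertices of $F$ therefore solve the labeling instance. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:class}]
Case~(1) is the hardness result of~\cite{FHH99}, and case~(2) follows from Theorem~\ref{thm:alg}. In case~(3), Lemmas~\ref{lem:labels}, \ref{lem:ramsey}, and~\ref{lem:equality} give both lower bounds.

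For the upper bound, make the lists incomparable and try all sets $Z$ of size at most $k$. Reject $Z$ if $G\setminus Z$ is not bipartite. Otherwise test $G\setminus Z$ for a list homomorphism in polynomial time, using Lemmas~\ref{lem:bip} and~\ref{lem:cut}. \qed
\end{proof}

\section{Directed Targets}\label{sec:digraph}

For digraphs, homomorphisms must preserve the direction of every arc. Let $H$ have the vertices $0,1,p,q,r,c$ and the arcs
\[0\to p,\quad 0\to q,\quad 1\to q,\quad 1\to r,\quad p\to c,\quad r\to c.\]
Its underlying graph is the cycle $0,p,c,r,1,q$. Theorem~\ref{thm:digraph} follows from the next two lemmas.

\begin{lemma}
\lhom{H} can be decided in logarithmic space.
\end{lemma}
\begin{proof}
We use the fact that undirected connectivity is in logspace~\cite{Reingold}, and we treat each weak component $C$ of the input separately.

Put $0,1$ in layer $0$, put $p,q,r$ in layer $1$, and put $c$ in layer $2$. Every arc of $H$ goes up by one layer. So a homomorphism induces a \emph{layering} of $C$, that is, a map to $\{0,1,2\}$ that increases by one along every arc. A layering is determined by its value at one vertex. Each of the three candidates can be evaluated and checked using connectivity in the undirected graph on $C\times\{0,1,2\}$ that has the edges $(u,i)(v,i+1)$ for all arcs $u\to v$ and $i\in\{0,1\}$.

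Fix a layering. Every vertex in layer $2$ must have $c$ in its list. Call a vertex in layer $1$ \emph{free} if it has $q$ in its list and has no out-neighbor. Free vertices can be colored $q$, since both $0\to q$ and $1\to q$ are arcs. The other vertices in layer $1$ must be colored $p$ or $r$, and either color is compatible with layer $2$.

Remove layer $2$ and the free vertices. Each weak component of the rest must be colored entirely from $\{0,p\}$ or entirely from $\{1,r\}$, and the layering then determines all its colors. Whether the lists allow one of these two choices is again a connectivity test. \qed
\end{proof}

\begin{lemma}
\dlhom{H} is W[2]-hard parameterized by $k$.
\end{lemma}
\begin{proof}
We reduce from \textsc{Hitting Set}, which is W[2]-complete~\cite{DF}. We may assume that all sets are nonempty. For each element $e$, create a vertex $z_e$ with list $\{c\}$. For each set $A=\{e_1,\dots,e_m\}$, create private vertices $x_0,\dots,x_m$ and $w_1,\dots,w_m$, with the arcs
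\[x_{j-1}\to w_j,\qquad x_j\to w_j,\qquad w_j\to z_{e_j}\qquad(1\le j\le m).\]
The list of $x_0$ is $\{0\}$, the list of $x_m$ is $\{1\}$, and the other $x_j$ have the list $\{0,1\}$. Each $w_j$ has the list $\{p,q,r\}$.

Given a hitting set, delete the vertices of its elements. For each set $A$, choose $j$ such that $z_{e_j}$ is deleted. Color $x_0,\dots,x_{j-1}$ with $0$ and the other $x_i$ with $1$. Color $w_j$ with $q$, the earlier $w_i$ with $p$, and the later $w_i$ with $r$. With color $c$ on the remaining vertices $z_e$, this is a list homomorphism.

Conversely, suppose that a solution deletes no private vertex of $A$ and no $z_e$ with $e\in A$. Then every $w_j$ has an out-neighbor, so its color is $p$ or $r$. This forces $x_{j-1}$ and $x_j$ to have the same color for all $j$, contradicting the lists of $x_0$ and $x_m$. Hence, replacing each deleted private vertex by any element of its set gives a hitting set that is no larger than the solution. \qed
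\end{proof}

Under the order $0<1<p<q<r<c$, the six arcs of $H$ form a chain in the coordinatewise order. They are therefore preserved by minimum, maximum, and median. So even a target with conservative lattice and majority polymorphisms can have a W[2]-hard deletion problem.

\section{Concluding Remarks}

For hereditary classes of undirected loopless targets, the parameterized complexity of deletion to list homomorphism is determined by the Feder--Hell--Huang condition together with the invariant $i(H)$. The tractable cases need only an odd cycle transversal and repeated graph searches. For directed targets, tractability of \lhom{H} no longer suffices. We leave three questions open.
\begin{enumerate}
\item For which digraphs $H$ is \dlhom{H} FPT? We do not know the answer even among the digraphs whose list homomorphism problem is in logspace.
\item Can \textsc{Threshold Deletion} be solved in time $f(k)\cdot\ell^{O(k)}\cdot N^{O(1)}$? Our exponent contains $\ell$ because the track of one vertex may be replaced once for every level.
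\item Can $\ell$-\textsc{Chain-SAT} be solved in time $2^{O(k)}\cdot N^{O(1)}$ for fixed $\ell$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{J. ACM}, 42(4):844--856, 1995.

\bibitem{CCHPP}
R.~Chitnis, M.~Cygan, M.~Hajiaghayi, M.~Pilipczuk, and M.~Pilipczuk.
Designing FPT algorithms for cut problems using randomized contractions.
arXiv:1207.4079, 2012.

\bibitem{CEM}
R.~Chitnis, L.~Egri, and D.~Marx.
List H-coloring a graph by removing few vertices.
arXiv:1308.1068, 2013.

\bibitem{DF}
R.~G. Downey and M.~R. Fellows.
\emph{Parameterized Complexity}.
Springer, 1999.

\bibitem{EHLR}
L.~Egri, P.~Hell, B.~Larose, and A.~Rafiey.
Space complexity of list H-colouring: a dichotomy.
arXiv:1308.0180, 2013.

\bibitem{EMR}
L.~Egri, D.~Marx, and P.~Rz\k{a}\.zewski.
Finding list homomorphisms from bounded-treewidth graphs to reflexive graphs: a complete complexity characterization.
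In \emph{STACS}, 2018.

\bibitem{EFMR}
B.~C. Esmer, J.~Focke, D.~Marx, and P.~Rz\k{a}\.zewski.
List homomorphisms by deleting edges and vertices: tight complexity bounds for bounded-treewidth graphs.
arXiv:2210.10677, 2022.

\bibitem{FHH99}
T.~Feder, P.~Hell, and J.~Huang.
List homomorphisms and circular arc graphs.
\emph{Combinatorica}, 19(4):487--505, 1999.

\bibitem{FHH03}
T.~Feder, P.~Hell, and J.~Huang.
Bi-arc graphs and the complexity of list homomorphisms.
\emph{J. Graph Theory}, 42(1):61--80, 2003.

\bibitem{FGK}
M.~R. Fellows, J.~Guo, and I.~A. Kanj.
The parameterized complexity of some minimum label problems.
\emph{J. Comput. Syst. Sci.}, 76(8):727--740, 2010.

\bibitem{IOY}
Y.~Iwata, K.~Oka, and Y.~Yoshida.
Linear-time FPT algorithms via network flow.
In \emph{SODA}, 2014.

\bibitem{KKPW1}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation I: Directed graphs.
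arXiv:2111.03450. Preliminary version in \emph{STOC}, 2022.

\bibitem{KKPW3}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints.
arXiv:2207.07422. Preliminary version in \emph{SODA}, 2023.

\bibitem{Marx10}
D.~Marx.
Can you beat treewidth?
\emph{Theory of Computing}, 6:85--112, 2010.

\bibitem{MR09}
D.~Marx and I.~Razgon.
Constant ratio fixed-parameter approximation of the edge multicut problem.
\emph{Inf. Process. Lett.}, 109(20):1161--1166, 2009.

\bibitem{Reingold}
O.~Reingold.
Undirected connectivity in log-space.
\emph{J. ACM}, 55(4), 2008.

\bibitem{STU}
A.~M.~S. Shrestha, S.~Tayu, and S.~Ueno.
On orthogonal ray graphs.
\emph{Discrete Appl. Math.}, 158(15):1650--1659, 2010.

\bibitem{Spinrad}
J.~Spinrad.
Circular-arc graphs with clique cover number two.
\emph{J. Comb. Theory, Ser. B}, 44(3):300--306, 1988.

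\end{thebibliography}

\end{document}
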